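# STOCHASTIC RESONANCE IN THE PLANAR ISING MODEL: THE POSITION OF THE PEAK AT LONG PERIODS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We locate rigorously the stochastic resonance peak of the square-lattice kinetic Ising model, prepared in equilibrium and driven by a small sinusoidal field of amplitude $A$ and long period $P$. The resonance temperature $T_r$ tends to $T_c$ if and only if $A\ln P\to0$. When $A$ exceeds a small negative power of $P$, the peak lies below $T_c$, at a distance of order $\min(1,A\ln P)^{8/15}$. For all weaker fields, down to linear response, it lies within a negative power of $P$ of $T_c$. When $A\ln P$ has a finite positive limit, we obtain the limiting resonance curve in closed form.

PACS number(s): 05.40.-a; 05.50.+q; 64.60.Ht

&nbsp;

Noise can improve the response of a bistable system to a periodic signal, so that the correlation between signal and response peaks at a nonzero noise level. This is stochastic resonance (SR) [1,2]. Néda [3] observed it in simulations of the square-lattice Ising model, with the temperature as the noise level. He found a resonance temperature $T_r$ almost independent of the amplitude, fitted $T_r-T_c\propto P^{-0.63}$, and concluded that $T_r\to T_c$ at long periods. The cubic lattice [4] and the chain [5] were studied next. Leung and Néda [6] supported the limit $T_r\to T_c$ by mean-field and Ginzburg–Landau calculations, and found a second, smaller peak below $T_c$. Other measures of the response were considered in [7,8]. In two dimensions these conclusions rest on simulations and approximate equations.

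Here we decide when the limit $T_r\to T_c$ holds, and we find the law that replaces the fitted one outside the weakest fields. No closure approximation or scaling hypothesis is used.

The physical picture is the following. At $T=T_c-\varepsilon$ the surface tension is of order $\varepsilon$ and the spontaneous magnetization $m^*$ is of order $\varepsilon^{1/8}$. A field $A$ should therefore reverse the magnetization in a time $\exp({\rm const}\cdot\varepsilon^{15/8}/A)$. Cooling increases the response as long as this time is shorter than $P$, and then destroys it. This suggests a peak at $\varepsilon^{15/8}\approx A\ln P$.

Droplet arguments of this kind are familiar from the theory of hysteresis [9,10]. Metastability at a fixed temperature was treated rigorously in [11,12]. To locate a maximum over $T$, however, we need estimates that are uniform in the temperature up to $T_c$.

We put $J=k=\mu_B=1$ and $\beta=1/T$, and work on the infinite lattice $\mathbb Z^2$ with
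$$H=-\sum_{\langle xy\rangle}S_xS_y-B(t)\sum_xS_x,\qquad B(t)=A\sin\frac{2\pi t}{P}.\tag{1}$$
Each spin flips at the Metropolis rate $\min(1,e^{-\beta\Delta H})$. Everything below also holds for the heat-bath rate $(1+e^{\beta\Delta H})^{-1}$. At $t=0$ the system is in zero-field equilibrium, which below $T_c$ means the equal mixture of the two phases. Let $m(t)$ be the mean of $S_0(t)$. We discard one period and measure over the next $n$, for any integer $1\le n\le P$:
$$\sigma(T)=\frac1{nP}\int_P^{(n+1)P}B(t)\,m(t)\,dt,\qquad \sigma_{\max}=\sup_{T>0}\sigma(T).\tag{2}$$
We write $T_r$ for **any** temperature with $\sigma(T_r)\ge\sigma_{\max}/2$. The bounds on $T_r$ thus locate the whole upper half of the peak.

The letters $c,C$ denote positive constants independent of $T,A,P,n$, and $f\asymp g$ means $cg\le f\le Cg$. Our results are the following.

**Theorem 1.** *There are positive constants $a,b,A_0,P_0$ such that the following holds for $P\ge P_0$, with $\kappa=\min(1,A\ln P)$.*

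*(a) If $P^{-a}\le A\le A_0$, then $T_r<T_c$ and*
$$T_c-T_r\asymp\kappa^{8/15},\qquad \sigma_{\max}\asymp A\,\kappa^{1/15}.\tag{3}$$

*(b) If $0<A\le P^{-a}$, then*
$$|T_r-T_c|\le P^{-b},\qquad \sigma_{\max}\ge A^2P^{b}.\tag{4}$$

*In particular, as $P\to\infty$ with $A=A(P)\le A_0$, one has $T_r\to T_c$ if and only if $A\ln P\to0$.*

For $T<T_c$ let $m^*=(1-\sinh^{-4}2\beta)^{1/8}$ and
$$\lambda(T)=\frac{T\,|W|}{6m^*},\qquad W=\Big\{(u,v)\in\mathbb R^2:\ \cosh u+\cosh v\le\frac{\cosh^22\beta}{\sinh2\beta}\Big\},$$
where $|W|$ is the area of the exact Wulff shape $W$ [13].

**Theorem 2.** *Fix $n$ and $T$. Let $P\to\infty$ with $A\ln P\to\kappa_0\in(0,\infty)$. If $T<T_c$ and $\lambda(T)<\kappa_0$, then*
$$\frac{\sigma(T)}{A}\longrightarrow\frac2\pi\,m^*\sqrt{1-\lambda(T)^2/\kappa_0^2}.\tag{5}$$
*If $T\ge T_c$, or if $T<T_c$ and $\lambda(T)>\kappa_0$, the limit is zero.*

We now set up the proofs. Let $|x|$ be the maximum norm and $\Lambda_r=\{|x|\le r\}$. We write $\langle\cdot\rangle^\pm_{D,h}$ for the Gibbs average in a finite set $D$ with constant field $h$ and boundary spins $\pm$. A superscript $0$ means free boundary conditions. Let $M$ be the total spin in $D$, and $m_{\rm eq}(h)$ the infinite-volume magnetization. For $\beta>\beta_c$ put
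$$\varepsilon=\min(1,\beta-\beta_c)\asymp T_c-T,\qquad \xi=\lfloor1/\varepsilon\rfloor .$$
For $\beta\le\beta_c$ put $\varepsilon=0$.

Besides the FKG, Griffiths and GHS inequalities and the Fortuin–Kasteleyn (FK) representation [14], we use four known facts.

- **(F1)** Below $T_c$, $m^*\asymp\xi^{-1/8}$. At $\beta=\beta_c-\delta$ and $h=0$, $\langle S_0S_x\rangle\le e^{-c\delta|x|}$ [15]. Hence the susceptibility is at most $C\delta^{-2}$, and $\langle S_0\rangle^+_{\Lambda_L,0}\le CLe^{-c\delta L}$ by the Simon–Lieb inequality [16].
- **(F2)** If $h=0$ and $|\beta-\beta_c|\le C/r$, the FK crossing probabilities of rectangles with sides of order $r$ are bounded away from $0$ and $1$, uniformly in the boundary condition [17, Theorem 1.3]. At bounded $r$ we only need this for $\beta$ bounded away from $0$ and $\infty$.
- **(F3)** In the same window, the FK probability that $0$ is connected to distance $r$ is of order $r^{-1/8}$. This holds in $\Lambda_r$ with wired, and in $\Lambda_{2r}$ with free, boundary conditions. See [18] for $\beta_c$, and [19, Theorem 1.4 and the mixing property] with [17] for the window.
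- **(F4)** For arbitrary site-dependent fields, including infinite ones, the change in $\langle S_x\rangle$ between plus and minus boundary conditions is at most its zero-field value. Also, ${\rm Cov}(S_x,S_y)$ is at most the zero-field, free-boundary value of $\langle S_xS_y\rangle$ [20, Theorem 1.1 and Corollary 1.3].

All dynamics are driven by the same clocks. Each site has two rate-one Poisson clocks, one for upward and one for downward flips. A ring is accepted if its uniform mark is below the rate. This coupling is monotone in the initial state, the boundary condition and the field.

Tracing rings backward from $(0,t)$, through the neighbours of each ringing site, gives the *history* that determines $S_0(t)$. By path counting, the history leaves $\Lambda_R$ with probability at most $Ce^{-R}$ when $R\ge Ct$. Comparison with the stationary processes in the fields $\pm A$ gives
$$|m(t)|\le m_{\rm eq}(A),\qquad |\sigma|\le A\,m_{\rm eq}(A).\tag{6}$$

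For $h\ge0$ and boundary spins $\psi$, let $\phi^\psi_{D,h}$ be the law of the FK edges, with $p=1-e^{-2\beta}$. Given the edges, a cluster attached to the boundary takes the boundary spin. Every other cluster $\mathcal C$ has an independent spin of mean $\tanh(\beta h|\mathcal C|)$.

Given all other edges, an edge is open with probability $p\alpha/(p\alpha+1-p)$. Here $\alpha=1$ if its ends are already connected. Otherwise $\alpha=(1+uu')/2$, where $u,u'$ are the mean spins of the two clusters. This is largest for plus boundary spins, and is then increasing in the edges. By Holley's criterion, $\phi^+_{D,h}$ satisfies FKG and dominates $\phi^\psi_{D,h}$. The domination survives conditioning on ordered configurations of any set of edges.

Call $(\beta,h)$ *$\ell$-critical* if $\beta\le\beta_c+10/\ell$ and $|h|\le\ell^{-15/8}$, where $\ell\ge1$ is an integer. The first lemma says that such a field has little effect below scale $\ell$. At $\beta_c$ this idea appears in [21].

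**Lemma 1.** *Let $(\beta,h)$ be $\ell$-critical and $h\ge0$. If $d_x$ is the distance from $x\in D$ to the complement of $D$, then*
$$\langle S_x\rangle^+_{D,h}\le C\min(d_x,\ell)^{-1/8}.\tag{7}$$
*A rectangle $Q\subset D$ of bounded aspect ratio, with sides at most $C\ell$, has a dual crossing in a prescribed direction with $\phi^+_{D,h}$-probability at least $c$.*

*Proof.* At $h=0$, (7) follows from (F3) and monotonicity in $\beta$ and $D$. Imposing plus spins around disjoint boxes centred at $0$ and $y$ then gives
$$\langle S_0S_y\rangle^0_{D,0}\le C(1+|y|)^{-1/4},\qquad |y|\le10\ell.\tag{8}$$
By (F4), the $h$-derivative of $\langle S_0\rangle^+_{\Lambda_r,h}$ is at most $Cr^{7/4}$ for $r\le\ell$. Since $hr^{7/4}\le r^{-1/8}$, (7) follows.

For the crossing, monotonicity lets us take $D=Q$. Up to normalization, the density of $\phi^+_{Q,h}$ with respect to $\phi^+_{Q,0}$ is the zero-field conditional mean of $e^{\beta hM}$ given the edges. This is at least $1$. Its average is at most $\exp(\beta h\langle M\rangle^+_{Q,h})$, which is bounded by (7). Now apply (F2). ∎

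Taking $\ell$ of order $\min(\varepsilon^{-1},h^{-8/15})$ in (7) gives, for $0<h\le1$,
$$m_{\rm eq}(h)\le C(\varepsilon^{1/8}+h^{1/15}).\tag{9}$$
For $\beta>10$ this bound is trivial.

The next lemma adapts the block argument of Lubetzky and Sly [22] from the critical point to nearby temperatures and fields.

**Lemma 2.** *There is a constant $z$ such that, for $\ell$-critical $(\beta,h)$ and any boundary spins, the inverse spectral gap of the dynamics in $\Lambda_L$ satisfies*
$$\tau\le CL^ze^{CL/\ell}.\tag{10}$$
*From any initial state, the total variation distance to equilibrium at time $t$ is at most $\exp(CL^2-t/\tau)$.*

*Proof.* By symmetry take $h\ge0$. Consider a rectangle $R$ whose longer side, say the vertical one, has length $s\ge6$. Cover it by a lower rectangle $R_1$ and an upper rectangle $R_2$, both of height $\lceil2s/3\rceil$.

Let $\psi,\psi'$ be boundary conditions for $R_1$ that differ only on its top side. Couple $\phi^\psi$, $\phi^{\psi'}$ and $\phi^+$ edge by edge, with the first two below the third. Reveal the edges in the order of an exploration of the sites joined to the top side by $\phi^+$-open paths. The edges bordering this set are closed in all three configurations. On the remaining sites the conditional spin laws for $\psi$ and $\psi'$ therefore coincide.

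The explored set misses $R\setminus R_2$ if a horizontal dual path crosses $R_1\cap R_2$. Such a path can be glued from at most $C(1+s/\ell)$ crossings of the kind in Lemma 1. By FKG, the two spin laws on $R\setminus R_2$ can be coupled to agree with probability at least $q=ce^{-Cs/\ell}$.

Let $\Pi_i$ be the conditional expectation given the spins outside $R_i$. The coupling shows that $\|\Pi_1\Pi_2\Pi_1\|\le1-q$ on functions of mean zero. Hence $\|\Pi_1+\Pi_2\|\le1+\sqrt{1-q}$ on these functions, and
$$\tfrac q2\,{\rm Var}f\le\big\langle{\rm Var}_{R_1}f+{\rm Var}_{R_2}f\big\rangle .$$
Maximizing over boundary spins, we get $\tau(R)\le(4/q)\max_i\tau(R_i)$.

After $O(\ln L)$ such steps both sides are shorter than $6$, and the inverse gap is bounded. The lengths $s$ met on the way sum to at most $CL$. This proves (10). The last claim follows because every configuration has equilibrium probability at least $e^{-CL^2}$. ∎

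We also need the size at which the field overcomes an opposing boundary. At fixed temperature this competition was studied in [23].

**Lemma 3.** *If $\beta_c<\beta\le\beta_c+1$, $0<h\le\xi^{-15/8}$ and $L\ge C\xi$, then*
$$\langle M\rangle^-_{\Lambda_L,h}\ge m^*|\Lambda_L|-\frac{CL}{h\xi}.$$

*Proof.* Let $Z^\pm_h$ be the partition functions, and $V$ the set of sites connected to the boundary. Then $Z_h^-/Z_h^+=\phi^+(e^{-2\beta h|V|})$, where $\phi^+=\phi^+_{\Lambda_L,h}$.

Let $G$ be the event that a dual circuit confines $V$ to the boundary layer of width $C\xi$. Lemma 1 and FKG give $\phi^+(G)\ge e^{-CL/\xi}$. Let $V'$ be the part of $V$ in this layer. Since $\phi^+(x\in V)\le\langle S_x\rangle^+$, (7) gives $\phi^+(|V'|)\le CL\xi^{7/8}$. By the FKG and Jensen inequalities,
$$Z_h^-/Z_h^+\ge\phi^+(G)\,e^{-2\beta h\phi^+(|V'|)}\ge e^{-CL/\xi}.$$
Also $Z_0^-=Z_0^+$, and $\ln(Z^+_h/Z^+_0)\ge\beta hm^*|\Lambda_L|$ by Jensen's inequality. Convexity of $\ln Z_h^-$ now gives
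$$\beta h\langle M\rangle^-_{\Lambda_L,h}\ge\ln(Z_h^-/Z_0^-)\ge\beta hm^*|\Lambda_L|-CL/\xi.\qquad∎$$

These lemmas give a temperature at which the whole magnetization follows the field.

**Proposition 4.** *For suitable $a\in(0,1)$, $A_0$ and $P_0$, one has $\sigma_{\max}\ge cA\kappa^{1/15}$ whenever $P\ge P_0$ and $P^{-a}\le A\le A_0$.*

*Proof.* We choose small constants in the order $\eta$, $\rho$, $a$, and then choose $A_0$ and $P_0$. Take the temperature with $\varepsilon=(\rho\kappa)^{8/15}$.

The ratio $\kappa/A=\min(1/A,\ln P)$ is as large as we wish, so $A\le\rho\kappa\le\xi^{-15/8}$. In particular $\xi\le P^a$. By (6) and (9), $|m(t)|\le C_1m^*$, where $C_1$ does not depend on $\eta$ or $\rho$.

Put $h=\eta A$ and $L=\lceil K\xi^{-7/8}/h\rceil$. For a large absolute constant $K$, Lemma 3 gives $\langle M\rangle^-_{\Lambda_L,h}\ge\frac34m^*|\Lambda_L|$. Moreover
$$L/\xi\le C(\rho/\eta)\ln P .$$
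For small $\rho$ and $a$, Lemma 2 with $\ell=\xi$ therefore gives $\tau\le P^{1/3}$, and also $L^2\le P^{1/3}$.

Suppose the phase $\theta=2\pi t/P$ lies in $[3\eta,\pi-2\eta]$ modulo $2\pi$. Then $B\ge h$ during the preceding time $\eta P/2\pi$. Over that time the spins in $\Lambda_L$ dominate the process with minus boundary spins and field $h$, started from all minus. This process ends within $e^{-\sqrt P}$ of equilibrium. Averaging over $\Lambda_L$ and using translation invariance, we get $m(t)\ge m^*/2$. In the same way, $m\le-m^*/2$ half a period later.

The remaining phases have total length $10\eta$, and there $|B|\le3\eta A$. Hence
$$\sigma\ge\frac{Am^*}{2\pi}\big(\cos3\eta+\cos2\eta-30C_1\eta^2\big)\ge cA\kappa^{1/15}$$
for small $\eta$. ∎

We next show that the response is only linear at lower temperatures. Let $X_r$ be the event that a nearest-neighbour path of plus spins joins $\Lambda_r$ to the complement of $\Lambda_{2r}$. Let $f\ge0$ be an increasing function of the spins in $\Lambda_r$, and let $g\ge0$ depend on the spins outside $\Lambda_{2r}$. Then
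$$\langle fg\rangle^-_{D,h}\le\langle f\rangle^-_{D\cap\Lambda_{2r},h}\langle g\rangle^-_{D,h}+\|f\|_\infty\|g\|_\infty\langle1_{X_r}\rangle^-_{D,h}.\tag{11}$$
To see this, reveal the spins outside $\Lambda_{2r}$, the plus clusters meeting that region, and their minus borders. If $X_r$ fails, every revealed spin in $\Lambda_r$ is minus. The unrevealed sites form a subset of $D\cap\Lambda_{2r}$ with minus boundary spins, so monotonicity in the domain gives (11).

**Lemma 5.** *There is $c_1>0$ such that, if $\beta>\beta_c$, $L\ge\xi$ and $0\le h\le c_1/(L\xi^{7/8})$, then*
$$\langle1_{X_r}\rangle^-_{\Lambda_L,h}\le Ce^{-cr/\xi}\qquad(r\ge\xi),\tag{12}$$
$$\langle S_0\rangle^-_{\Lambda_L,h}\le-m^*+Ch\xi^{7/4}.\tag{13}$$
*Also $m_{\rm eq}(h)\le m^*+Ch\xi^{7/4}$ for all $h>0$.*

*Proof.* Assume first $\beta\le10$, so that $(\beta,2h)$ is $\xi$-critical.

*Step 1: zero field.* Let $\phi^*$ be the infinite-volume FK measure at the dual inverse temperature $\beta^*$, for which $\beta_c-\beta^*\asymp1/\xi$. For $|x|\ge5\xi$, let $E_x$ be the event that $\Lambda_\xi$ is connected to $x+\Lambda_\xi$. By (F2), an open circuit surrounds $\Lambda_\xi$ in $\Lambda_{2\xi}$ with probability at least $c$. Gluing $j$ translates of $E_x$ with such circuits gives, by FKG,
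$$\langle S_0S_{jx}\rangle_{\beta^*}\ge c(\xi)\,\big[c\,\phi^*(E_x)\big]^j ,$$
where $c(\xi)>0$ does not depend on $j$. Letting $j\to\infty$ and using (F1), we find $\phi^*(E_x)\le Ce^{-c|x|/\xi}$.

Now consider $\Lambda_{6r}$ with minus boundary spins. Its dual edges are dominated by $\phi^*$. If no dual path has diameter at least $r/2$, an open circuit in $\Lambda_{2r}\setminus\Lambda_r$ surrounds $\Lambda_r$ and is connected to the boundary. Its spins are minus, so it blocks $X_r$. A union bound over pairs of boxes of side $\xi$ gives
$$\langle1_{X_r}\rangle^-_{\Lambda_{6r},0}\le C(r/\xi)^4e^{-cr/\xi}.$$

*Step 2: adding the field.* For $\xi\le r\le L$, the Cauchy–Schwarz and Jensen inequalities give
$$\langle1_{X_r}\rangle^-_{\Lambda_{6r},h}\le\big(\langle1_{X_r}\rangle^-_{\Lambda_{6r},0}\big)^{1/2}\exp\big(2\beta h\langle M\rangle^+_{\Lambda_{6r},2h}\big).$$
By (7) the exponent is at most $Chr^2\xi^{-1/8}\le Cc_1r/\xi$. For small $c_1$ the left side is thus at most $Ce^{-cr/\xi}$. Applying (11) at radius $3r$ gives
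$$\langle1_{X_r}\rangle^-_{\Lambda_L,h}\le\langle1_{X_r}\rangle^-_{\Lambda_{6r},h}+\langle1_{X_{3r}}\rangle^-_{\Lambda_L,h}.$$
We iterate until $2r\ge L$, when $X_r$ is impossible. Summing the terms proves (12).

*Step 3: the susceptibility.* For $|y|<10\xi$, (F4) and (8) bound ${\rm Cov}(S_0,S_y)$ by $C(1+|y|)^{-1/4}$.

For $|y|\ge10\xi$, let $f$ and $g$ be the conditional means of $S_0$ and $S_y$ given the spins outside $\Lambda_\xi$ and $y+\Lambda_\xi$, respectively. Subtract from each its minimum. Then ${\rm Cov}(S_0,S_y)={\rm Cov}(f,g)$, and both functions are increasing. By (F4) and (7) they lie in $[0,C\xi^{-1/8}]$. Inequalities (11) and (12), with $r=\lfloor|y|/3\rfloor$, give
$${\rm Cov}(S_0,S_y)\le C\xi^{-1/4}e^{-c|y|/\xi}.$$
Therefore $\beta\sum_y{\rm Cov}(S_0,S_y)\le C\xi^{7/4}$ at every field in $[0,h]$.

*Step 4: low temperatures.* For $\beta>10$ we have $\xi=1$. A contour $\Gamma$ in $\Lambda_L$ encloses at most $CL|\Gamma|$ sites. The Peierls argument bounds its probability by $\exp(-2\beta|\Gamma|+C\beta hL|\Gamma|)\le e^{-\beta|\Gamma|}$. Hence $X_r$ has probability at most $Ce^{-c\beta r}$, and $S_0=+1$ has probability at most $Ce^{-c\beta}$. This proves (12). With (11) it also gives $\beta\sum_y{\rm Cov}(S_0,S_y)\le C\beta e^{-c\beta}\le C$.

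In both ranges of $\beta$, integrating in the field and using $\langle S_0\rangle^-_{\Lambda_L,0}\le-m^*$ proves (13). At zero field the covariance bound holds for every $L$, and by symmetry for plus boundary spins. Concavity in $h$ (GHS) and the limit $L\to\infty$ give the last claim. ∎

**Proposition 6.** *There is $c_2\in(0,1)$ such that, if $\beta>\beta_c$, $A\le1$, $P\ge P_0$ and $A\ln(P/A)\le c_2\varepsilon^{15/8}$, then $|\sigma|\le CA^2\varepsilon^{-7/4}$.*

*Proof.* Put $U=P/A$ and $L=\lceil K\xi\ln U\rceil$, with $K$ a large constant. For small $c_2$, Lemma 5 applies in $\Lambda_{L+1}$ with field $A$. By (11) and (12),
$$\langle S_0\rangle^-_{\Lambda_{L+1},A}-\langle S_0\rangle^-_{\Lambda_{L-1},A}\le U^{-10},\qquad -m^*-\langle S_0\rangle^-_{\Lambda_L,0}\le U^{-10}.\tag{14}$$

Extend the clocks to negative times. Every finite box with minus boundary spins and a constant field then carries a stationary process, obtained by starting at time $-\infty$. These processes increase with the box and with the field. Let $Y^x$ be the one in $x+\Lambda_L$ with field $A$, and put $\zeta_x(t)=Y^x_x(t)$. We show that $\zeta$ almost obeys the infinite-volume dynamics.

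If $y$ is a neighbour of $x$, both $Y^x_y$ and $\zeta_y$ lie between the values at $y$ of the stationary processes in $y+\Lambda_{L-1}$ and $y+\Lambda_{L+1}$. By (14), at a given time they differ with probability at most $U^{-10}$.

Call a ring at $x$ *bad* if such a difference is present just before it. At every other ring, $\zeta_x$ is updated by the infinite-volume rule in field $A$, applied to $\zeta$. Rings are independent of the past. So the expected number of bad rings in $\Lambda_{U^3}\times[0,2P^2]$ is at most $CU^{-2}$.

Realize the minus phase at time $0$ as the increasing limit of the zero-field stationary processes in boxes. By the second bound in (14), it lies below $\zeta(0)$ throughout $\Lambda_{U^3}$, except with probability $CU^{-4}$. For $t\le2P^2$, the history of $(0,t)$ stays in $\Lambda_{U^3}$ except with probability $Ce^{-U^3}$.

Outside these three exceptional events, induction along the history and $B\le A$ give $S_0(t)\le\zeta_0(t)$. Their total probability is at most $CA$. By (13), a start from the minus phase therefore gives a mean spin at most $-m^*+CA\xi^{7/4}$.

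A start from the plus phase gives at most $m_{\rm eq}(A)\le m^*+CA\xi^{7/4}$. Averaging the two gives $m(t)\le CA\xi^{7/4}$. By spin reversal the same bound holds for $-m(t)$. Since $(n+1)P\le2P^2$, the claim follows. ∎

For the weakest fields we use a trial temperature just above $T_c$.

**Proposition 7.** *There is $\gamma\in(0,a/5)$ such that $\sigma_{\max}\ge cA^2P^{7\gamma/8}$ for $P\ge P_0$ and $0<A\le P^{-a}$.*

*Proof.* Take $\beta=\beta_c-\delta$, with $\delta=P^{-\gamma}$, and put $L=\lceil\delta^{-2}\rceil$. Choose $\gamma$ so small that $L^{z+2}\le P^{1/4}$ and $A|\Lambda_L|\le1$. All fields $|h|\le2A$ are then $L$-critical.

Let $\mathcal C_0$ be the FK cluster of the origin in $\Lambda_L$ with free boundary conditions. For $0\le h\le A$, the density of $\phi^0_{\Lambda_L,h}$ with respect to $\phi^0_{\Lambda_L,0}$ is bounded above and below. Using (F3) at $r=\lfloor1/\delta\rfloor$,
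$$m_{\rm eq}(h)\ge\phi^0_{\Lambda_L,h}\big(\tanh\beta h|\mathcal C_0|\big)\ge ch\,\phi^0_{\Lambda_L,0}(|\mathcal C_0|)\ge ch\,\delta^{-7/8}.\tag{15}$$

Suppose first that $A\ge P^{-13}$. During $[t-\sqrt P,t]$ the field stays between the constants $h_\pm=B(t)\pm2\pi A/\sqrt P$. The true process is thus enclosed between the processes in $\Lambda_L$ with field $h_\pm$, boundary spins $\pm$ and initial spins $\pm$.

By Lemma 2 these equilibrate within this time, up to an error $e^{-cP^{1/4}}$. By (F1) and (F4), their equilibrium magnetizations at the origin are within $CLe^{-cP^\gamma}$ of $m_{\rm eq}(h_\pm)$. The same facts show that $m_{\rm eq}$ has Lipschitz constant $C\delta^{-2}$. Hence $|m(t)-m_{\rm eq}(B(t))|\le A$ for $t\ge P$. With (15) this gives $\sigma\ge cA^2\delta^{-7/8}$.

To reach smaller $A$, condition on the times and sites of the rings. The mean of $S_0(t)$ is obtained by applying a product of $\mathcal N$ Markov kernels, one for each ring in the history. At this temperature each kernel has bounded first and second derivatives in $A\in[0,1]$. This is true for the Metropolis rate too, since the sign of $\Delta H$ does not depend on $A\in(0,1]$.

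The bound on the extent of the history shows that $\mathcal N^2$ has mean at most $C(1+t)^6$. Thus $|\partial_A^2m(t)|\le CP^{12}$ for $t\le2P^2$. Since $m=0$ at $A=0$, the ratio $\sigma/A^2$ varies by at most $C/P$ over $0<A\le P^{-13}$. The lower bound therefore extends to these amplitudes. ∎

*Proof of Theorem 1.* (a) Let $\varepsilon$ correspond to $T_r$. Proposition 4, (6) and (9) give
$$c\kappa^{1/15}\le\sigma(T_r)/A\le C(\varepsilon^{1/8}+A^{1/15}).\tag{16}$$
Since $\kappa/A$ is as large as we wish, $\varepsilon\ge c\kappa^{8/15}$. In particular $T_r<T_c$.

Suppose that $\varepsilon^{15/8}>2\kappa/c_2$. Then $\kappa<1$, so $\kappa=A\ln P$ and $A\ln(P/A)\le2\kappa$. Proposition 6 gives
$$\sigma(T_r)\le CA^2\kappa^{-14/15}=CA\kappa^{1/15}/\ln P ,$$
which contradicts (16) for large $P$. Thus $\varepsilon\asymp\kappa^{8/15}$. The upper bound on $\sigma_{\max}\le2\sigma(T_r)$ now follows from (16).

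(b) By Proposition 7, $\sigma(T_r)\ge cA^2P^{7\gamma/8}$. If $1/T_r=\beta_c-\delta$ with $\delta>0$, then (6), GHS and (F1) give $\sigma(T_r)\le CA^2\delta^{-2}$. Hence $\delta\le CP^{-7\gamma/16}$.

If $T_r<T_c$, note that $A\ln(P/A)\le P^{-a/2}$. Either the hypothesis of Proposition 6 fails, and $\varepsilon\le CP^{-4a/15}$, or its conclusion gives $\varepsilon\le CP^{-\gamma/2}$. So (4) holds with $b=\gamma/3$ and $P_0$ large.

Finally, if $A\ln P\to0$, then (3) and (4) give $T_r\to T_c$. If $A\ln P\ge c$ along a subsequence, part (a) eventually applies there, and $T_c-T_r$ is bounded away from zero. ∎

Theorem 2 rests on the theorem of Schonmann and Shlosman [12, Theorem 1]. Their Hamiltonian is half of (1), and in our units their constant $\lambda_c$ equals $\lambda(T)$. For fixed $T<T_c$ and a constant field $h\downarrow0$, their theorem gives the following.

- Started from the minus phase, the mean spin at time $e^{\lambda'/h}$ tends to $-m^*$ if $0<\lambda'<\lambda(T)$. By monotonicity the same holds at all earlier times.
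- Started from all minus, the mean spin at time $e^{\lambda'/h}$ is $m_{\rm eq}(h)+O(e^{-K/h})$ for every $K$, if $\lambda'>\lambda(T)$.

*Proof of Theorem 2.* For $T\ge T_c$ use (6) and (9). Let $T<T_c$, so that $|m(t)|\le m^*+o(1)$.

If $\lambda(T)>\kappa_0$, the first statement with $h=A$ covers the whole measurement. Averaging over the two initial phases gives $m(t)\le o(1)$. By symmetry $m(t)\to0$.

If $\lambda(T)<\kappa_0$, put $\theta_0=\arcsin(\lambda(T)/\kappa_0)$ and fix $\theta_0<\theta'<\theta_1<\pi/2$. Between the phases $\theta'$ and $\theta_1$ the field is at least $h=A\sin\theta'$. This interval lasts longer than $e^{\lambda'/h}$ for some $\lambda'>\lambda(T)$.

By the second statement, the processes in field $h$ started from all minus and from equilibrium then disagree at a given site with probability at most $P^{-5}$. So, with probability tending to one, the true configuration at phase $\theta_1$ dominates a sample of the plus phase throughout $\Lambda_{P^2}$. Sites outside this box have negligible influence on the origin during one period.

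Up to phase $\pi$ the field is nonnegative, and the plus phase is stationary in zero field. From $\pi$ to a phase $\theta<\pi+\theta_0$, the field is at least $-h'$, where $h'=A\sin(\theta-\pi)$ and $\lim h'\ln P<\lambda(T)$. The first statement, with the spins reversed, applies over this interval.

Since $\theta_1$ can be taken arbitrarily close to $\theta_0$, we get $m\to m^*$ on $(\theta_0,\pi+\theta_0)$. Likewise $m\to-m^*$ on $(\pi+\theta_0,2\pi+\theta_0)$. Dominated convergence gives $\sigma/A\to(2/\pi)m^*\cos\theta_0$, which is (5). ∎

The curve (5) displays the exponent of Theorem 1 with an explicit prefactor. Near $T_c$, the shape $W$ is asymptotically a disc of radius $4\varepsilon$, and $m^*\sim2^{7/16}\varepsilon^{1/8}$. Hence $m^*$ is asymptotically proportional to $\lambda^{1/15}$. The function $u^{1/15}\sqrt{1-u^2}$ is largest at $u=1/4$. As $\kappa_0\to0$, every maximizer $T^*$ of the curve therefore has $\lambda(T^*)\sim\kappa_0/4$, so that
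$$T_c-T^*\sim T_c^2\left(\frac{3\cdot2^{7/16}}{32\pi T_c}\,\kappa_0\right)^{8/15}\approx0.60\,\kappa_0^{8/15}.$$
In this limit, resonance occurs when the coercive field is one quarter of the amplitude.

Our initial state differs from the random one used in [3]. The lower bounds in (3), however, use only translation invariance and (6). Both hold in every translation-invariant periodic steady state, because such a state lies between the equilibria in the fields $\pm A$. The conclusion $T_c-T_r\ge c\kappa^{8/15}$ thus also holds for these steady states. The other bounds are proved only for the equilibrium start.

Several questions remain open. The constants $a,b,A_0,P_0$ are not explicit, so the theorems do not conflict with the data of [3,6] at moderate periods. In regime (b) we determine neither the sign of $T_r-T_c$ nor the optimal exponent. The convergence in (5) is pointwise in $T$, and we do not claim that the exact maximizer converges to $T^*$.

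In conclusion, the long-period position of the SR peak in the planar Ising model is controlled by $A\ln P$. The limit $T_r\to T_c$ proposed in [3] holds exactly when this product vanishes. It holds at a power-law rate in the weakest fields, and it fails at every fixed small amplitude. For amplitudes above $P^{-a}$ the main peak lies below the critical temperature, at a distance of order $\min(1,A\ln P)^{8/15}$.
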